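\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}
\title[A capacity criterion for Fourier supports on curves]{An exact capacity criterion for $L^p$ functions with Fourier supports on fractal subsets of curves}
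\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\ge2$ and $2\le p<\infty$ we define a capacity on the line with the following property. If a compact set $E$ has capacity zero and $\gamma$ is any smooth curve in $\R^d$, then no nonzero $f\in L^p(\R^d)$ has Fourier support in $\gamma(E)$. If $E$ has positive capacity and $\gamma$ has nonvanishing torsion, then such an $f$ exists after an arbitrarily small $C^1$ perturbation of $E$. For $d\ge3$ and $p>D+1$, where $D=d(d+1)/2$, the null sets are those of the Bessel capacity $C_{1-(D+1)/p,\,p'}$. This replaces the sufficient conditions of Duan, Pham and Ryou and of Cao and Pham by the weakest possible condition on the size of $E$. We deduce an exact series test for covering numbers, and we show that $\sigma$-finite Hausdorff measure suffices at the critical exponent when $d\ge3$ but not when $d=2$.
\end{abstract}
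\maketitle
\tableofcontents

\section{Introduction}

Call a compact set $K\subset\R^d$ a \emph{$p$-uniqueness set} if $f=0$ is the only function in $L^p(\R^d)$ with $\spt\widehat f\subset K$. We study the following question.

\emph{For a given $p$, exactly how small must a subset of a curve be in order to be a $p$-uniqueness set?}

For general sets of dimension $\alpha$ the critical exponent is $2d/\alpha$. Uniqueness at this exponent was proved by Agranovsky and Narayanan \cite{AN} for $C^1$ manifolds and by Senthil Raani \cite{Ra} under a packing condition. Dobronravov \cite{Do1} showed that it can fail when $\cH^\alpha(K)=0$. In \cite{Do2}, building on Netrusov's work on Besov capacities, he found a sharp substitute for Hausdorff measure.

More is true on curves. Put $\gamma_d(t)=(t,t^2,\dots,t^d)$ and $D=d(d+1)/2$. Guo, Iosevich, Zhang and Zorin-Kranich \cite{GIZZ} proved that $\gamma_d([0,1])$ is a $p$-uniqueness set for $p<D+1$. Duan, Pham and Ryou \cite{DPR} considered subsets $K$ of this arc whose covering numbers satisfy $N(K,\e)\lesssim\e^{-\alpha}$, where $0<\alpha\le1$. They proved uniqueness for
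\[
p\le p_\alpha:=\begin{cases}1+D/\alpha& d\ge3,\\ 4/\alpha& d=2,\end{cases}
\]
and gave random counterexamples for each $p>p_\alpha$. The strongest result known to us is due to Cao and Pham \cite{CP}: on a curve with nonvanishing torsion, $\cH^\alpha(K)<\infty$ implies uniqueness for $p\le1+D/\alpha$. They also treat weak $L^p$ and manifolds of higher dimension; for the latter see also \cite{BS,De}. We do not pursue those two directions.

These results identify the critical exponent, but give only sufficient conditions there. Our aim is to find, for every $d$ and $p$, a condition on size that is both sufficient and necessary.

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. Constants may depend on $d$, $p$ and the curve. We put $e(x)=e^{2\pi ix}$. Measures are finite and positive. A \emph{curve} is an injective $C^\infty$ map $\gamma:\R\to\R^d$ with $\gamma'\neq0$, and its \emph{torsion} is $\det(\gamma',\dots,\gamma^{(d)})$. A curve is bi-Lipschitz on bounded sets, so we measure size in the parameter. A function in $L^p$ with compact Fourier support lies in every $L^q$ with $q>p$, so we assume throughout that $d\ge2$ and $2\le p<\infty$.

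\subsection{The capacity criterion}
Let $\cD_j$ be the family of half-open dyadic intervals of length $2^{-j}$, and let $\cD=\bigcup_{j\ge0}\cD_j$. Let $\cD_k(J)$ be the family of dyadic subintervals of $J$ of length $2^{-k}|J|$. We write $3I$ for the union of $I$ and its two neighbours. For a sequence $c=(c_I)_{I\in\cD}$ and $\sigma\ge d$, define a norm by
\[
[c]_\sigma^p=\sum_{J\in\cD}\sum_{k\ge0}2^{k\sigma}|J|^{-D}\Big(\sum_{I\in\cD_k(J)}|c_I|^2\Big)^{p/2}.
\]
Note that $[c]_\sigma^p$ is the sum over $j$ of the contributions of $(c_I)_{I\in\cD_j}$. We identify a measure $\mu$ on $\R$ with the sequence $(\mu(I))_I$, and put
\[
\cE_p(\mu)=[\mu]_d^p,\qquad \Capa_p(E)=\sup\{\cE_p(\mu)^{-1}:\mu\text{ a probability measure on }E\}.
\]
Vanishing of $\Capa_p$ is invariant under bi-Lipschitz maps (Lemma \ref{ops}).

\begin{theorem}\label{main}
Let $\gamma$ be any curve and let $E\subset\R$ be compact. If $\Capa_p(E)=0$, then $\gamma(E)$ is a $p$-uniqueness set.
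\end{theorem}

The hypothesis is optimal for every single set $E$, in the following sense.

\begin{theorem}\label{converse}
Let $E\subset\R$ be compact with $\Capa_p(E)>0$, and suppose that the torsion of $\gamma$ does not vanish on $E$. For every $\e>0$ there are a $C^1$ diffeomorphism $\Phi$ of $\R$ with $|\Phi(t)-t|+|\Phi'(t)-1|<\e$ and a probability measure $\nu$ on $\gamma(\Phi(E))$ with $\widehat\nu\in L^p(\R^d)$.
\end{theorem}

An affine map sends $E$ into any given interval, so the two theorems combine as follows.

\begin{corollary}\label{iff}
Suppose that the torsion of $\gamma$ is not identically zero. A compact set $E$ has $\Capa_p(E)=0$ if and only if $\gamma(\Phi(E))$ is a $p$-uniqueness set for every $C^1$ diffeomorphism $\Phi$ of $\R$.
\end{corollary}

Thus every sufficient condition for $p$-uniqueness that is invariant under $C^1$ diffeomorphisms is a special case of Theorem \ref{main}. This includes all growth conditions on covering numbers and all finiteness conditions on Hausdorff or packing measures.

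\begin{remark}\label{basic}
The terms with $k=0$ form the Wolff energy
\[
W_p(\mu)=\sum_{I\in\cD}|I|^{-D}\mu(I)^p.
\]
For a compactly supported probability measure, H\"older's inequality shows that $\cD_j$ contributes $\gtrsim2^{j(D+1-p)}$. Hence $W_p(\mu)<\infty$ forces $p>D+1$, and all compact sets have capacity zero when $p\le D+1$.

On the other hand, if $\mu(I)\lesssim|I|^s$, then the $(J,k)$ term of $\cE_p(\mu)$ is $\lesssim\mu(J)|J|^{s(p-1)-D}2^{k(d-sp/2)}$. By Frostman's lemma, $\Capa_p(E)>0$ whenever $\dim_HE>\max\{2d/p,\,D/(p-1)\}$. This maximum is less than $1$ when $p>D+1$, because $D+1\ge2d$.
\end{remark}

For $d\ge3$ the capacity is a classical one.

\begin{prop}\label{wolff}
Let $d\ge3$, $p>D+1$ and $d\le\sigma<\frac{Dp}{2(p-1)}$. Then $[\mu]_\sigma^p\sim W_p(\mu)$. Consequently $\Capa_p(E)=0$ if and only if the Bessel capacity $C_{s,p'}(E)$ vanishes, where $s=1-(D+1)/p$.
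\end{prop}

The range of $\sigma$ is nonempty because $D\ge2d$ for $d\ge3$.

\begin{proof}
Put $\theta=\frac p{2(p-1)}$. By H\"older's inequality,
\[
|J|^{-D}\Big(\sum_{I\in\cD_k(J)}\mu(I)^2\Big)^{p/2}\le2^{-kD\theta}\big(|J|^{-D}\mu(J)^p\big)^{1-\theta}\Big(\sum_{I\in\cD_k(J)}|I|^{-D}\mu(I)^p\Big)^\theta.
\]
The sum over $J$ is at most $2^{-kD\theta}W_p(\mu)$, and we can sum in $k$ since $\sigma<D\theta$. Let $G_s$ be the Bessel kernel on $\R$. A compact set has positive $C_{s,p'}$ capacity if and only if it carries a nonzero measure with $G_s*\mu\in L^p$, and Wolff's inequality states that $\|G_s*\mu\|_p^p\sim\sum_{I\in\cD}|I|^{(s-1)p+1}\mu(I)^p$; see \cite{HW} and \cite[Chapters 2 and 4]{AH}. The last sum is $W_p(\mu)$.
\end{proof}

The map $\Phi$ cannot be omitted from Theorem \ref{converse}, so size alone does not decide uniqueness for an individual set. For $d\ge3$ its regularity cannot be improved at all.

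\begin{prop}\label{C1}
Let $p>D+1$.
\begin{itemize}
\item[(i)] There is a compact $E$ with $\Capa_p(E)>0$ such that $\gamma_d(E)$ is a $p$-uniqueness set.
\item[(ii)] Let $d\ge3$ and let $\Omega$ be a modulus of continuity. There is a compact $E$ with $\Capa_p(E)>0$ such that $\gamma_d(\Phi(E))$ is a $p$-uniqueness set for every $C^1$ diffeomorphism $\Phi$ with $|\Phi'(s)-\Phi'(t)|\lesssim\Omega(|s-t|)$.
\end{itemize}
\end{prop}

We do not know whether (ii) holds for $d=2$.

\subsection{Covering numbers and Hausdorff measures}
In this subsection $\gamma$ has nonvanishing torsion; the uniqueness statements hold for all curves. For an infinite set $\cN\subset\N$, let
\[
E_\cN=\Big\{\sum_{j\in\cN}\epsilon_j2^{-j}:\epsilon_j\in\{0,1\}\Big\},
\]
and let $\mu_\cN$ be the law of this sum for independent fair digits.

\begin{corollary}\label{cover}
Let $1=N_0\le N_1\le\cdots$ with $N_{j+1}\le2N_j$. The set $\gamma(E)$ is a $p$-uniqueness set for every compact $E$ with $N(E,2^{-j})\lesssim N_j$ if and only if
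\begin{equation}\label{series}
\sum_j\big(2^{jD}N_j^{1-p}+2^{jd}N_j^{-p/2}\big)=\infty.
\end{equation}
In particular, for $0<\alpha<1$, the bound $N(E,\e)\lesssim\e^{-\alpha}\log^\kappa(2/\e)$ implies uniqueness at $p=p_\alpha$ if and only if
\[
\kappa\le\alpha/D\quad(d\ge3),\qquad\qquad\kappa\le\alpha/2\quad(d=2).
\]
\end{corollary}

\begin{proof}
A probability measure on $E$ charges $O(N_j)$ intervals of $\cD_j$. By H\"older's inequality, the terms of $\cE_p$ with $k=0$ and those with $|J|=1$ dominate the two parts of the series. So \eqref{series} implies $\Capa_p(E)=0$.

If the series converges, then $p>D+1$. Choose $\cN$ with $\#(\cN\cap[1,j])=\lfloor\log_2N_j\rfloor$. Then $N(E_\cN,2^{-j})\sim N_j$, and $\mu_\cN$ is equidistributed among $\sim N_j$ intervals of $\cD_j$. Hence $W_p(\mu_\cN)<\infty$, which suffices for $d\ge3$. For $d=2$,
\[
\cE_p(\mu_\cN)\lesssim\sum_i2^iN_i^{1-p/2}\sum_j4^jN_j^{-p/2}<\infty,
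\]
because $N_i\gtrsim2^{4i/p}$ and $p>4$. Now apply Theorem \ref{converse}. The last assertion is the case $N_j\sim2^{\alpha j}(1+j)^\kappa$.
\end{proof}

The theorem of \cite{DPR} is the case $\kappa=0$. For $\kappa>0$ the measure $\mu_\cN$ vanishes on all sets of finite $\cH^\alpha$ measure. Hence $E_\cN$ is not even $\sigma$-finite for $\cH^\alpha$, and the endpoint theorem of \cite{CP} does not apply to it.

\begin{corollary}\label{haus}
Let $0<\alpha<1$ and $p=p_\alpha$.
\begin{itemize}
\item[(i)] If $d\ge3$ and the compact set $E$ is $\sigma$-finite for $\cH^\alpha$, then $\gamma(E)$ is a $p$-uniqueness set.
\item[(ii)] If $d\ge3$ and $h$ is an increasing gauge with $\liminf_{r\to0}h(r)r^{-\alpha}=0$, then there is a compact $E$ with $\cH^h(E)=0$ such that $\gamma(E)$ is not a $p$-uniqueness set.
\item[(iii)] If $d=2$, there is a compact $E$ with $\cH^\alpha(E)=0$ such that $\gamma(E)$ is not a $p$-uniqueness set.
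\end{itemize}
\end{corollary}

By (iii), the covering hypothesis of \cite{DPR} cannot be replaced by a bound on $\cH^\alpha$ on the parabola, and the phenomenon of \cite{Do1} already occurs on that curve.

\subsection{Restriction estimates and the Wiener Tauberian theorem}
The uniqueness applications in \cite{DPR} extend to every compact $E$ with $\Capa_p(E)=0$. First, if $\mu$ is a measure on $\gamma(E)$, then $\widehat{g\,d\mu}\notin L^p$ for every nonzero $g\in L^1(\mu)$. So no extension estimate into $L^p$ holds for $\mu$. Second, if $f\in L^1\cap L^{p'}$ and the zeros of $\widehat f$ lie in $\gamma(E)$, then the translates of $f$ span a dense subspace of $L^{p'}$. Indeed, if $g\in L^p$ and $f*g=0$, then Wiener's lemma gives $\spt\widehat g\subset\gamma(E)$, so $g=0$.

\subsection{Outline of the paper}
Section \ref{sec2} proves Theorem \ref{main}. As in \cite{GIZZ,DPR,CP}, we test $\widehat f$ against bumps adapted to the curve. Here the bumps have cancellation in a normal direction, which lets us sum over all scales. We then replace the distribution $\widehat f$ by a positive measure, using Frostman's construction and the partition of unity of Harvey and Polking \cite{HP}. For general subsets of $\R^d$, a passage from distributions to measures through Besov capacities appears in \cite{Do2}.

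Section \ref{sec3} proves Theorem \ref{converse} with a random diffeomorphism. Ekstr\"om \cite{Ek} used random diffeomorphisms to turn arbitrary sets into Salem sets, and martingales were used for the examples in \cite{SS,DPR}. At the critical exponent we cannot afford even a logarithmic loss. We avoid it by letting the derivative of each random bump live on a level set of the maximal function of $\mu$, and by applying Burkholder's inequality one interval at a time.

Section \ref{sec4} proves Corollary \ref{haus} and Proposition \ref{C1}.

\section{Proof of Theorem \ref{main}}\label{sec2}

We use two operations on sequences. For a bi-Lipschitz map $\Phi$ of $\R$ and $A\ge0$, put
\[
(S_{\Phi,A}c)_{I'}=\sum\{|c_I|:|I|=|I'|,\ \dist(\Phi(I),I')\le A|I|\}.
\]
We write $S=S_{\mathrm{id},0}$, so that $(S\mu)_I=\mu(3I)$. Let $I^{(m)}$ be the $m$th dyadic ancestor of $I$. Put $(T_mc)_I=c_{I^{(m)}}$ if $|I|\le2^{-m}$, and $(T_mc)_I=0$ otherwise.

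\begin{lemma}\label{ops}
\begin{itemize}
\item[(i)] $[S_{\Phi,A}c]_\sigma\lesssim[c]_\sigma$, with a constant depending on $\Phi$ only through its bi-Lipschitz constant. In particular $[\Phi_*\mu]_\sigma\sim[\mu]_\sigma$.
\item[(ii)] If $p>D+1$ and $d\le\sigma<p/2$, there is $\beta_0<1$ with $[T_mc]_\sigma\lesssim2^{m\beta_0}[c]_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Call $I$ and $I'$ related if $c_I$ occurs in $(S_{\Phi,A}c)_{I'}$. Each interval is related to $O(1)$ others, in either direction. If $I$ is related to $I'\in\cD_k(J')$, then $I^{(k)}$ is related to $J'$. So the $(J',k)$ term for $S_{\Phi,A}c$ is bounded by a constant times the sum of the $(J,k)$ terms for $c$ with $J$ related to $J'$. Finally, $\Phi_*\mu\le S_{\Phi,0}\mu$ as sequences.

(ii) For $k\ge m$, the $(J,k)$ term for $T_mc$ is $2^{m(\sigma+p/2)}$ times the $(J,k-m)$ term for $c$. For fixed $k<m$, the sum over $J$ equals
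\[
2^{k(\sigma+p/2)}2^{(m-k)(D+1)}\sum_{Q\in\cD}|Q|^{-D}|c_Q|^p,
\]
as one sees by putting $Q=J^{(m-k)}$. Any $\beta_0>\max\{\frac12+\frac\sigma p,\frac{D+1}p\}$ works.
\end{proof}

The main case of the theorem is the following normalized situation.
\begin{itemize}
\item[(N)] The torsion of $\gamma$ does not vanish on $[-5,5]$, and $\gamma_1(t)=t$ there. Moreover $E\subset[0,1]$, $f\in L^p$, and $u=\widehat f$ satisfies $\spt u\subset\gamma(E)$ and $\langle u,1\rangle=1$.
\end{itemize}
For $\psi\in C^\infty(\R)$ put $v(\psi)=\langle u,\psi(x_1)\rangle$. Then $v$ is a distribution supported in $E$, and $v(1)=1$. Let $\cB(I)$ be the set of smooth $\psi$, compactly supported in the interior of $3I$, with $|\psi^{(m)}|\le|I|^{-m}$ for $0\le m\le d$. Put
\[
b_I=\sup\{|v(\psi)|:\psi\in\cB(I)\}.
\]

\begin{lemma}\label{coef}
Assume \textup{(N)}. Then $\sum_I|I|^{-D}b_I^p<\infty$. If $p>D+1$, then $[b]_d<\infty$.
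\end{lemma}

\begin{lemma}\label{frost}
Assume \textup{(N)}. There is a nonzero measure $\mu$ on $E$ with $\mu(I)\le(Sb)_I$ for all $I\in\cD$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} using Lemmas \ref{coef} and \ref{frost}]
Under (N), the measure of Lemma \ref{frost} has $W_p(\mu)<\infty$. Hence $p>D+1$, and then $[\mu]_d\le[Sb]_d<\infty$. So (N) implies $\Capa_p(E)>0$.

Now let $\Capa_p(E)=0$ and $f\in L^p$, and let $u=\widehat f$ have support $\gamma(F)$ with $F\subset E$. Suppose that the torsion is nonzero at some $t_0\in F$. After a linear change of coordinates, $\gamma_1'(t_0)\ne0$. Multiply $u$ by a test function supported near $\gamma(t_0)$ on which $u$ does not vanish. Then translate and dilate $x_1$, and use $x_1$ as the parameter. These operations preserve the class $\widehat{L^p}$ and the vanishing of the capacity, and they lead to (N). This is a contradiction, so the torsion vanishes on $F$.

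The set $F$ has no isolated points, since the Fourier transform of a nonzero distribution supported at a point is not in $L^p$. So the torsion vanishes to infinite order at each $t\in F$. It follows that the Taylor series of $\gamma_1',\dots,\gamma_d'$ at $t$ are linearly dependent. Otherwise a linear change would give them distinct vanishing orders, and the leading coefficient of the torsion would be a nonzero multiple of a Vandermonde determinant. Thus, for each $t\in F$, there is a unit vector $n_t$ with
\[
|n_t\cdot(\gamma(s)-\gamma(t))|\le C_N|s-t|^N\qquad(s\in F,\ N\ge1),
\]
where $C_N$ does not depend on $t$.

Fix $\psi\in C_c^\infty(\R^d)$ and $N>p$. Let $\{\rho_i\}$ be a standard smooth partition of unity at scale $r$. Only $O(r^{-1})$ of the supports meet $\gamma(F)$, and each of them meets it inside a slab of width $O(r^N)$. We may multiply $\psi\rho_i$ by a smooth cutoff to a slightly wider slab without changing $\langle u,\psi\rho_i\rangle$. The product is a bump adapted to a box with sides $\sim r,\dots,r,r^N$, so its Fourier transform has $L^{p'}$ norm $O(r^{N/p})$. Hence $|\langle u,\psi\rangle|\lesssim r^{N/p-1}\|f\|_p$. Letting $r\to0$ gives $u=0$.
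\end{proof}

Below, $x_I$ is the centre of $I$ and $\theta_I(t)=\theta((t-x_I)/|I|)$. Here $\theta\in C_c^\infty(-\frac32,\frac32)$ is fixed, with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$.

\subsection{Estimates on the coefficients $b_I$}
\begin{proof}[Proof of Lemma \ref{coef}]
Choose $\psi_I\in\cB(I)$ for each $I$. Only intervals $I\subset[-1,2)$ matter, and we take $\psi_I=0$ for the others. We will show that
\begin{equation}\label{bessel}
\sum_{J,k}w_{J,k}\Big(\sum_{I\in\cD_k(J)}|v(\psi_I)|^2\Big)^{p/2}\lesssim\|f\|_p^p,\qquad w_{J,k}=2^{kd}|J|^{-D},
\end{equation}
uniformly in the choices, in each of two cases:
\begin{itemize}
\item[(a)] the sum is restricted to $k=0$;
\item[(b)] all the $\psi_I$ have integral zero.
\end{itemize}

The vectors $\gamma'',\dots,\gamma^{(d)}$ form a basis of $\{x_1=0\}$. Therefore
\[
x=\gamma(t)+\sum_{l=2}^dy_l\gamma^{(l)}(t)
\]
defines coordinates $(t,y)$ on $\{|x_1|<5\}$, with $t=x_1$ and Jacobian $\sim1$. Fix a real $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ near $0$ and $\int\chi=0$. For $I\in\cD_k(J)$ put
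\[
\Psi_{I,J}(x)=\psi_I(t)\prod_{l=2}^d\chi(y_l/r_l),\qquad r_l=2^{-k}|J|^l.
\]
Near the curve $\Psi_{I,J}=\psi_I(x_1)$, so $v(\psi_I)=\int f\,\widehat\Psi_{I,J}$. For $g\in L^2+L^\infty$ define
\[
Ug(J,k)=\Big(\sum_{I\in\cD_k(J)}\Big|\int g\,\widehat\Psi_{I,J}\Big|^2\Big)^{1/2}.
\]
By Marcinkiewicz interpolation, \eqref{bessel} follows if $U$ maps $L^2$ to $\ell^2(w)$ and $L^\infty$ to $\ell^\infty$.

\emph{The $L^2$ bound.} Call $\{e_i\}$ a Bessel family if $\|\sum a_ie_i\|_2\lesssim\|a\|_{\ell^2}$. By Plancherel's theorem and duality, it suffices to show that the functions
\[
w_{J,k}^{1/2}\Psi_{I,J}=|I|^{-1/2}\psi_I(t)\prod_{l=2}^dr_l^{-1/2}\chi(y_l/r_l)
\]
form a Bessel family in $L^2(dt\,dy)$. By Schur's test, $L^2$-normalized smooth bumps with integral zero, indexed by dyadic intervals, form a Bessel family in $L^2(\R)$. This applies to $\{r^{-1/2}\chi(y_d/r)\}_{r\in2^\Z}$, and in case (b) to $\{|I|^{-1/2}\psi_I\}_I$.

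In case (b), the tensor product of these two families is a Bessel family, and the pair $(I,r_d)$ determines $J$ because $r_d=|I||J|^{d-1}$. The factors in $y_2,\dots,y_{d-1}$ have bounded $L^2$ norm, so integrating in these variables last gives the claim. In case (a), $r_d$ determines $|I|$, and the $\psi_I$ of a fixed scale have boundedly overlapping supports. We integrate first in $y_d$, then in $t$, and then in the other variables.

\emph{The $L^\infty$ bound.} Fix $(J,k)$ and put $G=\sum_{I\in\cD_k(J)}a_I\Psi_{I,J}$. By duality we need $\|\widehat G\|_1\lesssim\|a\|_{\ell^2}$. The left side is invariant under affine changes of variable. Let $A_J$ be the matrix with columns $|J|^l\gamma^{(l)}(x_J)$, $1\le l\le d$, and put
\[
z=A_J^{-1}(x-\gamma(x_J)),\qquad\tilde\gamma(s)=A_J^{-1}\big(\gamma(x_J+|J|s)-\gamma(x_J)\big).
\]
We have $\|A_J^{-1}\|\lesssim|J|^{-d}$, and $\tilde\gamma^{(l)}(0)$ is the $l$th basis vector for $1\le l\le d$. So each derivative of $\tilde\gamma$ is bounded on $[-2,2]$, uniformly in $J$. Its torsion has size $\sim1$, and $\tilde\gamma_1(s)=s$. With $t=x_J+|J|s$ and $\eta_l=y_l/|J|^l$,
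\[
z=\tilde\gamma(s)+\sum_{l=2}^d\eta_l\tilde\gamma^{(l)}(s).
\]
Hence $(s,\eta)$ is a uniformly smooth function of $z$ on the support of $G$. As a function of $z$, each $\Psi_{I,J}$ has support of measure $O(2^{-kd})$, and its derivatives of order $m\le d$ are $O(2^{km})$. The supports overlap boundedly. By the Cauchy--Schwarz inequality and Plancherel's theorem in $z$,
\[
\|\widehat G\|_1\lesssim2^{kd/2}\sum_{m=0}^d2^{-km}\|\nabla_z^mG\|_2\lesssim\|a\|_{\ell^2}.
\]
This proves \eqref{bessel}.

Case (a) is the first assertion of the lemma. For $|I|<1$, let $b_I'$ be the supremum of $|v(\psi)|$ over $\psi\in\cB(I)$ with $\int\psi=0$. For $|I|=1$, let $b'_I=b_I$. Cases (a) and (b) give $[b']_d<\infty$. If $\psi\in\cB(I)$, $I\in\cD_j$ and $\kappa=\int\psi/\int\theta_I$, then $|\kappa|\le2$ and
\[
\psi=(\psi-\kappa\theta_I)+\kappa\sum_{m=1}^j2^{-m}\big(2\theta_{I^{(m-1)}}-\theta_{I^{(m)}}\big)+\kappa2^{-j}\theta_{I^{(j)}}.
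\]
Each function in parentheses has integral zero. Therefore $b\lesssim\sum_m2^{-m}T_mb'$, and Lemma \ref{ops}(ii) gives $[b]_d<\infty$ when $p>D+1$.
\end{proof}

\subsection{From distributions to measures}
\begin{proof}[Proof of Lemma \ref{frost}]
Let $I_1,\dots,I_N\in\cD$ be disjoint intervals covering $E$, listed by nonincreasing length. Following \cite{HP}, put
\[
\psi_n=\theta_{I_n}\prod_{l<n}(1-\theta_{I_l}).
\]
Then $\sum_n\psi_n=1-\prod_n(1-\theta_{I_n})$ equals $1$ near $E$. A point lies in at most three intervals $3I$ of each length, so $\sum_{l\le n}|\theta_{I_l}^{(m)}|\lesssim|I_n|^{-m}$ for $1\le m\le d$. By Leibniz's rule, $\psi_n\in C\cB(I_n)$. Hence
\begin{equation}\label{cut}
1=\sum_nv(\psi_n)\lesssim\sum_nb_{I_n}.
\end{equation}

We now run Frostman's construction \cite[Chapter 8]{Ma} with the bounds $b_I$. Fix $n$, and spread mass $b_I$ uniformly over each $I\in\cD_n$ that meets $E$. For $j=n-1,\dots,0$ in turn, scale the measure down on each $I\in\cD_j$ whose mass exceeds $b_I$, so that its mass becomes $b_I$. The resulting measure $\mu_n$ satisfies $\mu_n(I)\le b_I$ for all $I\in\cD$ with $|I|\ge2^{-n}$, and each point of $E$ lies in such an interval with equality. Applying \eqref{cut} to the maximal ones gives $\mu_n(\R)\gtrsim1$. The total masses are also bounded above. A weak limit $\mu$ of a subsequence is nonzero and supported in $E$. Since $I$ lies in the interior of $3I$, we have $\mu(I)\le\limsup_n\mu_n(3I)\le(Sb)_I$.
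\end{proof}

\section{Optimality of the capacity condition}\label{sec3}

We prove Theorem \ref{converse}. Let $\mu$ be a probability measure on $E$ with $\cE_p(\mu)<\infty$. Then $p>D+1$. We may assume that $\spt\mu$ has Lebesgue measure zero. Indeed, if $|E|>0$, then $E$ has compact subsets of every dimension $s<1$ \cite[Chapter 8]{Ma}, and these have positive capacity for $s$ close to $1$ by Remark \ref{basic}.

Restrict $\mu$ to a short interval, normalize it, and change the parameter affinely. We may then assume that $\spt\mu\subset[0,1)$ and that the torsion does not vanish on $\Lambda=[-5,5]$. If $d=2$, a linear change in $\R^2$ also gives
\begin{equation}\label{plane}
\gamma'(t)=g(t)\,(1,\vartheta(t)),\qquad g\sim1,\quad\vartheta'\sim1\quad\text{on }\Lambda.
\end{equation}
Put $\sigma=2$ if $d=2$. If $d\ge3$, fix $\sigma$ with $d<\sigma<\frac{Dp}{2(p-1)}$. In both cases $\sigma<p/2$ and, by Proposition \ref{wolff} when $d\ge3$, $[\mu]_\sigma<\infty$. Let $\cI$ be the family of $I\in\cD$ that meet $\spt\mu$. Sequences indexed by $\cI$ are extended by zero.

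\begin{lemma}\label{bumps}
For every $\e>0$ there are positive numbers $h_I,c_I$ and smooth functions $\phi_I$ supported in $3I$, for $I\in\cI$, with the following properties.
\begin{itemize}
\item[(i)] $0\le\phi_I\le h_I\le\e|I|$, and $\phi_I=h_I$ on $I$.
\item[(ii)] The series $\sum_I|\phi_I'|$ converges uniformly, and its sum is $O(\e)$.
\item[(iii)] $[c]_\sigma<\infty$, and $\mu(3I)/h_{I'}\lesssim c_I/|I|$ whenever $I,I'\in\cI$, $I'\subset3I$ and $|I'|=|I|/2$.
\end{itemize}
\end{lemma}

For an interval $V\subset\Lambda$, put
\[
\|\xi\|_V=|V|\sup_{t\in V}|\xi\cdot\gamma'(t)|,\qquad P_V=\{\xi\in\R^d:\|\xi\|_V\le1\}.
\]

\begin{lemma}\label{osc}
Let $j\ge0$, and let $V\subset[-4,4]$ be an interval with $|V|\le2^{-j}$. Then
\[
\Big|\int_Ve(-\xi\cdot\gamma(s))\,ds\Big|\lesssim\max\{|Q|:Q\in\cD,\ |Q|\le2^{-j},\ Q\cap V\ne\emptyset,\ \xi\in P_Q\}.
\]
\end{lemma}

\begin{lemma}\label{square}
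If $c_I=0$ for all $I\not\subset\Lambda$, then
\[
\Big\|\Big(\sum_I|c_I|^2\one_{P_I}\Big)^{1/2}\Big\|_p\lesssim[c]_\sigma.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{converse} using Lemmas \ref{bumps}--\ref{square}]
Take $\e$ small. Let $\omega_I$, $I\in\cI$, be independent and uniformly distributed on $[-1,1]$, and put
\[
\Phi(t)=t+\sum_{I\in\cI}\omega_I\phi_I(t).
\]
For every outcome, $\Phi$ is a $C^1$ diffeomorphism within $O(\e)$ of the identity in $C^1$. Let $\nu=(\gamma\circ\Phi)_*\mu$, so that
\[
\widehat\nu(\xi)=\int e(-\xi\cdot\gamma(\Phi(t)))\,d\mu(t).
\]
We show that $\E\|\widehat\nu\|_p^p<\infty$.

List $\cI$ by nonincreasing length, and reveal the $\omega_I$ one at a time in this order. Let $\Delta_I(\xi)$ be the change in the conditional expectation of $\widehat\nu(\xi)$ when $\omega_I$ is revealed. Burkholder's square function inequality \cite{Bu} gives
\begin{equation}\label{burk}
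\E|\widehat\nu(\xi)|^p\lesssim\E\Big(|\E\widehat\nu(\xi)|^2+\sum_I|\Delta_I(\xi)|^2\Big)^{p/2}.
\end{equation}

If $t\notin3I$, then $\Phi(t)$ does not depend on $\omega_I$, so $t$ contributes nothing to $\Delta_I$. Let $t\in3I\cap\spt\mu$, and let $I'\ni t$ be the dyadic interval of length $|I|/2$. The variable $\omega_{I'}$ is revealed after $\omega_I$, and $\phi_{I'}(t)=h_{I'}$. Integrate in $\omega_{I'}$ first. Both conditional expectations of $e(-\xi\cdot\gamma(\Phi(t)))$ then become averages of quantities
\[
\frac1{2h_{I'}}\int_Ve(-\xi\cdot\gamma(s))\,ds,\qquad|V|=2h_{I'}.
\]
Changing $\omega_I$ and the later variables moves $\Phi(t)$ by at most $2\sum_{|Q|\le|I|}\phi_Q(t)\le12\e|I|$. So all these intervals $V$ lie within distance $2|I|$ of $\Phi(I)$, where $\Phi$ is the actual outcome. Lemmas \ref{bumps}(iii) and \ref{osc} give
\begin{equation}\label{incr}
|\Delta_I(\xi)|^2\lesssim c_I^2\sum_{\substack{Q\in\cD,\ |Q|\le|I|\\ \dist(Q,\Phi(I))\le2|I|}}\frac{|Q|^2}{|I|^2}\one_{P_Q}(\xi).
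\end{equation}
The same argument bounds $|\E\widehat\nu(\xi)|^2$ by the right side of \eqref{incr} with $I=[0,1)$. Summing over $I$, we obtain
\[
|\E\widehat\nu|^2+\sum_I|\Delta_I|^2\lesssim\sum_Q\tilde c_Q^{\,2}\one_{P_Q},\qquad\tilde c=\sum_{m\ge0}2^{-m}T_mS_{\Phi,2}c.
\]
The sequence $\tilde c$ is supported on intervals in $\Lambda$. By Lemma \ref{ops}, $[\tilde c]_\sigma\lesssim[c]_\sigma$ uniformly in the outcome. Integrating \eqref{burk} in $\xi$ and applying Lemma \ref{square} gives $\E\|\widehat\nu\|_p^p\lesssim[c]_\sigma^p<\infty$.
\end{proof}

\subsection{Construction of the bumps}
\begin{proof}[Proof of Lemma \ref{bumps}]
Fix $\beta\in(\beta_0,1)$, with $\beta_0$ as in Lemma \ref{ops}. For $s\in\{\beta,1\}$ put
\[
M_s(x,r)=\sup_{R\ge r}(r/R)^s\mu(B(x,R)),\qquad\mu^*(x)=\sup_{R>0}\frac{\mu(B(x,R))}R.
\]
Then $M_1\le M_\beta$, and $M_s(x,r)\sim M_s(x',r')$ whenever $r\sim r'$ and $|x-x'|\lesssim r$. Write $M_s(I)=M_s(x_I,|I|)$. For $I\in\cI$,
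\[
M_\beta(I)\lesssim\sum_m2^{-m\beta}(T_mS\mu)_I.
\]
By Lemma \ref{ops}, the sequence $(M_\beta(I))_{I\in\cI}$ has finite norm. Choose $\e\ge\tau_0\ge\tau_1\ge\cdots\to0$, with $\tau_{j+1}\ge\tau_j/2$, decreasing so slowly that
\[
c_I=M_\beta(I)/\tau_j\qquad(I\in\cI\cap\cD_j)
\]
still satisfies $[c]_\sigma<\infty$. Put
\[
h_I=\frac{|I|M_1(I)}{c_I}=\tau_j|I|\frac{M_1(I)}{M_\beta(I)}\le\e|I|.
\]
In (iii) we have $h_{I'}\sim h_I$ and $\mu(3I)\lesssim M_1(I)$, so (iii) holds.

For a large absolute constant $C_0$, let
\[
O_I=\{x\notin\spt\mu:\mu^*(x)<C_0M_1(I)/|I|\}.
\]
This set is open, because $\mu^*$ is continuous off $\spt\mu$. For $x\in3I$, the radii $R\ge|I|$ contribute $O(M_1(I)/|I|)$ to $\mu^*(x)$. The smaller radii see only the part of $\mu$ within distance $|I|$ of $3I$, which has mass $O(M_1(I))$. Since $\spt\mu$ is a null set, the weak $(1,1)$ inequality gives $|3I\setminus O_I|\le|I|/2$ for large $C_0$. Thus $O_I$ contains at least half of each neighbour of $I$. We can therefore choose a smooth $\phi_I$ that rises from $0$ to $h_I$ in the left neighbour, equals $h_I$ on $I$, and returns to $0$ in the right neighbour, with
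\[
\spt\phi_I'\subset O_I,\qquad|\phi_I'|\le4h_I/|I|.
\]
This gives (i).

For (ii), fix $x$ and consider the intervals $I\in\cI$ with $\phi_I'(x)\ne0$. There are at most three of each length. Each satisfies $\mu^*(x)\lesssim M_1(I)/|I|$ because $x\in O_I$, and the reverse inequality because $x\in3I$. Hence
\[
M_1(I)\sim M_1(x,|I|)\sim|I|\mu^*(x).
\]
Let $r_0$ be the largest length that occurs. Then
\[
M_\beta(I)\sim M_\beta(x,|I|)\ge(|I|/r_0)^\beta M_1(x,r_0)\sim(|I|/r_0)^\beta r_0\,\mu^*(x).
\]
Therefore $|\phi_I'(x)|\lesssim\tau_j(|I|/r_0)^{1-\beta}$ for $I\in\cD_j$. It follows that $\sum_{|I|\le2^{-j}}|\phi_I'(x)|\lesssim\tau_j$ uniformly in $x$, which is (ii).
\end{proof}

\subsection{Estimates on the oscillatory integrals}
Fix $\xi\ne0$ and write $\varphi=\xi\cdot\gamma$. On $\Lambda$ we have $\max_{1\le l\le d}|\varphi^{(l)}(t)|\sim|\xi|$. We record two consequences.

First, for every interval $V\subset\Lambda$ and every $t\in V$,
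\begin{equation}\label{norm}
\|\xi\|_V\sim\max_{1\le l\le d}|V|^l|\varphi^{(l)}(t)|.
\end{equation}
Indeed, replace $\varphi'$ by its Taylor polynomial of degree $d-1$ at $t$. For the polynomial, \eqref{norm} is an equivalence of norms in finite dimension. The error is $O(|V|^{d+1}|\xi|)$, which is $O(|V|)$ times the right side. This proves \eqref{norm} for short $V$, and it follows that both sides are $\sim|\xi|$ for long $V$. By \eqref{norm}, $|P_V|\sim|V|^{-D}$, and $\|\xi\|_V\sim\|\xi\|_{V'}$ for intersecting intervals of comparable length.

Second, $\Lambda$ splits into at most $N=O(1)$ intervals $L$, which we call \emph{pieces}, each of one of two types:
\begin{itemize}
\item[(1)] $|\varphi'|\sim|\xi|$ on $L$;
\item[(2)] $\varphi'$ is monotone and does not change sign on $L$.
\end{itemize}
To see this, split $\Lambda$ into $O(1)$ intervals on each of which $|\varphi^{(l)}|\gtrsim|\xi|$ for some fixed $l\le d$. If $l\ge2$, Rolle's theorem shows that $\varphi'$ and $\varphi''$ have at most $d$ zeros there, and we cut at these zeros.

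Lemma \ref{osc} is a version, for general curves, of the estimate \cite[Theorem 1.1]{ACK} used in \cite{DPR}.

\begin{proof}[Proof of Lemma \ref{osc}]
Let $r$ be the maximum. It exists because $\xi\in P_Q$ for all short $Q$. If $r=2^{-j}$, the bound is trivial. Otherwise $\sup_Q|\varphi'|>1/(2r)$ for every dyadic $Q$ of length $2r$ that meets $V$. In particular $|\xi|\gtrsim1/r$, so integration by parts bounds the integral over a piece of type (1) by $O(r)$.

For a piece $L$ of type (2), the set $\{t\in L\cap V:|\varphi'(t)|\le1/(2r)\}$ is an interval containing no dyadic interval of length $2r$. Its length is therefore at most $4r$. On the rest of $L\cap V$, van der Corput's first derivative test gives $O(r)$.
\end{proof}

\subsection{The square function estimate}
Put $q=p/2$ and
\[
G=\sum_I|c_I|^2\one_{P_I},\qquad A_j(V)=\sum_{I\in\cD_j,\ I\subset V}|c_I|^2.
\]
We must show that $\int G^q\lesssim[c]_\sigma^p$. We may assume that $c$ is finitely supported.

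\begin{proof}[Proof of Lemma \ref{square} when $d\ge3$]
Fix $\xi\ne0$. On each piece $L$ there is a monotone function $\lambda$ with $\lambda\le|\varphi'|\lesssim\lambda$; for type (1) take a constant. The sets
\[
V_{L,j}=\{t\in L:\lambda(t)\le2^j\}
\]
are intervals that increase with $j$. Call $(L,j)$ admissible if $|V_{L,j}|\ge2^{-j}/N$. If $I\in\cD_j$, $I\subset\Lambda$ and $\xi\in P_I$, then some piece has $|I\cap L|\ge2^{-j}/N$, and $I\cap L\subset V_{L,j}$. So $I$ meets $V_{L,j}$ for an admissible pair.

For an admissible pair, let $i$ be the largest nonnegative integer with $2^{-i}\ge N|V_{L,j}|$, or $i=0$ if there is none. Then $i\le j$ and $2^{-i}\sim|V_{L,j}|$. Put $k=j-i$. There are $O(1)$ intervals $J\in\cD_i$ in $\Lambda$ that meet $V_{L,j}$. They contain all the intervals $I$ just considered, and
\[
\|\xi\|_J\sim\|\xi\|_{V_{L,j}}\lesssim2^k.
\]
For fixed $L$, the integer $i$ is nonincreasing in $j$, so $k$ is strictly increasing in $j$. Consequently
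\[
G(\xi)\le\sum_{k\ge0}\sum_{J\in\mathcal W_k}\sum_{I\in\cD_k(J)}|c_I|^2,
\]
where each family $\mathcal W_k$ consists of $O(1)$ intervals $J\subset\Lambda$ with $\xi\in C2^kP_J$. Since $\sigma>d$, H\"older's inequality gives
\[
G(\xi)^q\lesssim\sum_k2^{k(\sigma-d)}\sum_{J\subset\Lambda}\one_{C2^kP_J}(\xi)\Big(\sum_{I\in\cD_k(J)}|c_I|^2\Big)^q.
\]
Integrate, using $|C2^kP_J|\sim2^{kd}|J|^{-D}$.
\end{proof}

When $d=2$ there is no room in the sum over $k$, and we need a different argument. In the next proof, $J$ ranges over dyadic intervals of all lengths. We use the inequality
\begin{equation}\label{cov}
\Big\|\sum_J\lambda_J\one_J\Big\|_q^q\lesssim\sum_J|J|\Big(\frac1{|J|}\sum_{J'\subset J}\lambda_{J'}|J'|\Big)^q\qquad(\lambda_J\ge0,\ 1<q<\infty).
\end{equation}
It is contained in \cite[Proposition 2.2]{COV}. It also follows from the dyadic Fefferman--Stein inequality, since the mean oscillation of the sum on $J$ is at most twice the quantity in parentheses.

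\begin{proof}[Proof of Lemma \ref{square} when $d=2$]
Here $q>2$. Extend $\vartheta$ in \eqref{plane} to $\R$ with $\vartheta'\sim1$, and write $\xi_1=-\xi_2\vartheta(s)$. Then $d\xi\sim|\xi_2|\,ds\,d\xi_2$, and
\[
\|\xi\|_I\ge c_0|\xi_2|\,|I|\,\big(|I|+\dist(s,I)\big)
\]
for some $c_0>0$. Suppose that $2^n\le c_0|\xi_2|<2^{n+1}$ with $n\in\Z$. If $I\in\cD_j$ and $\xi\in P_I$, then $|I|+\dist(s,I)\le2^{j-n}$. So $I\subset3J$, where $J\ni s$ has length $2^{j-n}\ge|I|$.

Given $J$ and $n$, define $j$ by $2^j=2^n|J|$. Put $\lambda_{J,n}=A_j(3J)$ if $2^{-j}\le\min\{1,|J|\}$, and $\lambda_{J,n}=0$ otherwise. We have shown that
\[
\int G^q\lesssim\sum_{n\in\Z}4^n\Big\|\sum_J\lambda_{J,n}\one_J\Big\|_{L^q(\R)}^q.
\]
The intervals $3J'$ with $J'\in\cD_m(J)$ lie in $3J$ and overlap at most three times. Hence $\sum_{J'\in\cD_m(J)}\lambda_{J',n}\le3\lambda_{J,n-m}$. By \eqref{cov} and Minkowski's inequality,
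\[
\|G\|_q\lesssim\sum_{m\ge0}2^{-m}\Big(\sum_{n,J}4^n|J|\lambda_{J,n-m}^q\Big)^{1/q}=\sum_{m\ge0}2^{-m(1-2/q)}\Big(\sum_{n,J}4^n|J|\lambda_{J,n}^q\Big)^{1/q}.
\]
The series in $m$ converges since $q>2$. The inner sum equals
\[
\sum_{j\ge0}4^j\sum_{|J|\ge2^{-j}}|J|^{-1}A_j(3J)^q.
\]
As $c$ is supported in $\Lambda$, the terms with $|J|>1$ are dominated by those with $|J|=1$. Since
\begin{equation}\label{planar}
[c]_2^p=\sum_{j\ge0}4^j\sum_{2^{-j}\le|J|\le1}|J|^{-1}A_j(J)^q,
\end{equation}
the lemma follows.
\end{proof}

\section{Hausdorff measures and the regularity of the diffeomorphism}\label{sec4}

We first construct sets of positive capacity that are thin at prescribed scales.

\begin{lemma}\label{thin}
Let $d\ge3$, $p>D+1$ and $\alpha=D/(p-1)$. Let $\cN_0\subset\N$ be periodic with density $\alpha'>\alpha$, and let $j_1<j_2<\cdots$ be positive integers. There is $\cN\subset\cN_0$ with $\Capa_p(E_\cN)>0$ and $\#(\cN\cap[1,j_n])\le n+\alpha j_n$ for all $n$.
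\end{lemma}

\begin{proof}
Write $\ell(j)=\#(\cN\cap[1,j])$. Run through $\cN_0$ in increasing order, and admit $j$ to $\cN$ unless $\ell(j-1)+1>n+\alpha j_n$ for some $n$ with $j_n\ge j$. The required upper bounds then hold.

If nothing up to $j$ was rejected, then $\ell(j)\ge\alpha'j-C$. Otherwise the last rejection gives an $n$ with $\ell(j)\ge n+\alpha j_n+\alpha'(j-j_n)_+-C$. In that case
\[
\ell(j)-\alpha j\ge n+\min\{\alpha,\alpha'-\alpha\}\,|j-j_n|-C.
\]
Hence $W_p(\mu_\cN)=\sum_j2^{-(p-1)(\ell(j)-\alpha j)}<\infty$, and Proposition \ref{wolff} applies.
\end{proof}

\subsection{Hausdorff measures}
\begin{proof}[Proof of Corollary \ref{haus} when $d\ge3$]
(i) Suppose that a probability measure on $E$ satisfies
\[
W_p(\mu)=\int\sum_{I\ni t}\big(\mu(I)|I|^{-\alpha}\big)^{p-1}d\mu(t)<\infty.
\]
By Egorov's theorem, $\mu(I)=o(|I|^\alpha)$ uniformly over the intervals $I$ meeting some set $Y$ with $\mu(Y)>0$. Then $\mu|_Y$ vanishes on every set of finite $\cH^\alpha$ measure, so $E$ is not $\sigma$-finite. Thus a $\sigma$-finite $E$ has $\Capa_p(E)=0$, and Theorem \ref{main} applies.

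(ii) Choose $j_n$ with $h(2^{-j_n})\le4^{-n}2^{-\alpha j_n}$, and apply Lemma \ref{thin} with $\cN_0=\N$. Any Lipschitz image of $E_\cN$ is covered by $O(2^{n+\alpha j_n})$ intervals of length $2^{-j_n}$, so it has $\cH^h$ measure zero. Apply Theorem \ref{converse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{haus} when $d=2$]
By Theorem \ref{converse}, it suffices to find a set with $\cH^\alpha(E)=0$ and $\Capa_p(E)>0$. Put $q=p/2=2/\alpha>2$. Call a probability measure on $[0,1]$ \emph{simple} if it has a density that is constant on the intervals of some $\cD_j$. We claim that for every simple $\mu$ and every $\e=2^{-n}$ there is a simple $\mu'$ with
\[
\spt\mu'\subset\spt\mu,\qquad\cH^\alpha_\infty(\spt\mu')\le2\e,\qquad[\mu']_2\le[\mu]_2+\e.
\]
Given the claim, start from Lebesgue measure and iterate with $n=1,2,\dots$. A weak limit of the resulting measures $\mu_n$ is supported on an $\cH^\alpha$-null compact set. It gives $I$ mass at most $\liminf\mu_n(3I)$ along the subsequence, so it has finite energy by Fatou's lemma and Lemma \ref{ops}(i).

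To prove the claim, let $B$ bound the density of $\mu$. Let $\rho$ be a small power of $2$, and let $Q_1,\dots,Q_M$ be the dyadic intervals of length $\rho$ with positive mass, so that $M\le1/\rho$. For large integers $j_m$, put $l_m=\lceil\alpha j_m\rceil-n$. In each interval of $\cD_{l_m}$ inside $Q_m$, move the mass uniformly onto the leftmost subinterval of length $2^{-j_m}$. This defines $\mu'$, and
\[
\cH^\alpha_\infty(\spt\mu')\le\sum_m\rho\,2^{l_m-\alpha j_m}\le2\e.
\]
Let $c^m_I=\mu'(I)$ if $I\subset Q_m$ and $|I|<2^{-l_m}$, and let $c^m_I=0$ otherwise. Then $\mu'\le\mu+\sum_mc^m$ as sequences. For $I\in\cD_j$ we have $c_I^m\le B2^{-l_m}\min\{1,2^{j_m-j}\}$. So \eqref{planar} gives
\[
[c^m]_2^p\le\sum_j4^j\big(B2^{-l_m}\min\{1,2^{j_m-j}\}\big)^q\cdot\sum_{J\in\cD}|J|^{-1}\mu'(J\cap Q_m)^q.
\]
The first factor is $O((B/\e)^q)$, because $q>2$ and $q\alpha=2$. In the second factor, the intervals with $|J|\ge2^{-l_m}$ have $\mu'(J\cap Q_m)\le B\min\{|J|,\rho\}$, and they contribute $O(B^q\rho^{q-1})$. The shorter intervals contribute $O(B^q\rho\,2^{j_m-(q-1)l_m})$. This tends to zero as $j_m\to\infty$, since $(q-1)\alpha=2-\alpha>1$. Thus $[c^m]_2^p\le C_{B,\e}\rho^{q-1}$ for large $j_m$.

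Choose $j_1,j_2,\dots$ in turn, so large that the part of $c^m$ on intervals shorter than $2^{-l_{m+1}}$ has norm at most $\e/(2M)$. The remaining parts occupy disjoint ranges of scales, so the $p$th powers of their norms add. Therefore
\[
\Big[\sum_mc^m\Big]_2\le\e/2+(C_{B,\e}\rho^{q-2})^{1/p}\le\e
\]
for small $\rho$.
\end{proof}

\subsection{Smoother diffeomorphisms}
\begin{proof}[Proof of Proposition \ref{C1}]
Let $\cN_0=\{j:j\not\equiv1,2\bmod a\}$ and $F=E_{\cN_0}\subset[0,\frac14]$. Take $a$ so large that $\dim_HF=1-2/a>\max\{2d/p,D/(p-1)\}$. Then $\Capa_p(F)>0$.

We use the classical observation, going back to Rajchman, that $2^{am}F\subset[0,\frac14]$ modulo $1$ for every $m\ge0$. Let $g$ be smooth and $1$-periodic, with mean zero and $g=1$ near $[0,\frac14]$. Let $\zeta\in C_c^\infty(-\frac18,\frac38)$ equal $1$ near $[0,\frac14]$. The functions
\[
\zeta(t)\,\frac1M\sum_{m=1}^Mg(2^{am}t)
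\]
equal $1$ near $F$. Their Fourier transforms are bounded in $L^1$, and tend to zero in $L^2$ by the mean ergodic theorem. So they tend to zero in $L^{p'}$. We obtain $g_n\in C_c^\infty(-\frac18,\frac38)$ and $\delta_n>0$ such that $g_n=1$ on the $\delta_n$-neighbourhood of $F$ and $\|\widehat g_n\|_{p'}\le4^{-n}$.

If $\spt\widehat f\subset K$ and $G\in C_c^\infty(\R^d)$ equals $1$ near $K$, then $\|f\|_\infty\le\|f\|_p\|\widehat G\|_{p'}$. So it suffices to find such $G$ with $\|\widehat G\|_{p'}$ arbitrarily small. Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and put
\[
H_n(z)=g_n(z_1)\chi(z_2)\cdots\chi(z_d).
\]
Taking $G=H_n$ proves (i) with $E=F$.

For (ii), put $\alpha=D/(p-1)$. Choose increasing multiples $j_n$ of $a$ such that $r_n=2^{-j_n}$ satisfies $\Omega(r_n)\le\delta_n/n$. Let $E=E_\cN$ be given by Lemma \ref{thin}. For each $n$, the set $E$ is covered by at most $2^nr_n^{-\alpha}$ sets $t_i+r_nF$ with distinct $t_i\in r_n\Z\cap[0,1]$.

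Let $\Phi$ be as in (ii), and put $\rho_i=r_n\Phi'(t_i)$. For $|s|\le1$,
\[
\Phi(t_i+r_ns)=\Phi(t_i)+\rho_i\big(s+O(\delta_n/n)\big).
\]
Let $\mathcal A_i$ be the affine map of $\R^d$ with $\mathcal A_i\gamma_d(s)=\gamma_d(\Phi(t_i)+\rho_is)$. Its determinant is $\rho_i^D$. Put $G_i=H_n\circ\mathcal A_i^{-1}$, so that $\|\widehat G_i\|_{p'}\lesssim r_n^{D/p}4^{-n}$.

For large $n$, the $G_i$ are supported in slabs $\{x_1\in V_i\}$, where the intervals $V_i$ have length $\sim r_n$ and are $\gtrsim r_n$ apart. Moreover $G=\sum_iG_i$ equals $1$ near $\gamma_d(\Phi(E))$. Smooth cutoffs to these slabs can be chosen with disjoint supports and with Fourier transforms of bounded total mass. Interpolation between the triangle inequality in $L^1$ and orthogonality in $L^2$ therefore gives
\[
\|\widehat G\|_{p'}^{p'}\lesssim\sum_i\|\widehat G_i\|_{p'}^{p'}\lesssim2^nr_n^{-\alpha}\,r_n^{D/(p-1)}4^{-np'}\le2^{-n}.\qedhere
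\]
\end{proof}

\end{document}
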